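\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\dlog}{dlog}

\title{The deep variety of an acyclic cluster algebra.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The deep variety of a cluster algebra is the part of its cluster variety which is missed by every cluster torus. We determine it for every acyclic cluster algebra, by explicit equations in one acyclic seed. Equivalently, a point is deep exactly when it acquires a symmetry on the universal cover of the quiver.
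\end{abstract}

\maketitle

\section{Introduction}

A cluster algebra \cite{FZ02} comes with a family of coordinate systems, usually infinite, and each of them identifies an open subset of the \emph{cluster variety} with a torus. Much of the structure of a cluster variety, such as the Weil-Petersson form \cite{GSV05}, is defined torus by torus. The tori need not cover, and the closed set they miss is the \emph{deep variety}. It was introduced by Muller \cite{Mul11}, who extended the Weil-Petersson form across it in the acyclic case, and who pointed out how little was known about it even there.

One source of deep points is symmetry: a point fixed by a nontrivial rescaling of the cluster variables lies in no cluster torus. Castronovo, Gorsky, Simental and Speyer \cite{CGSS24}, building on a suggestion of Shende and Speyer, conjectured that this accounts for every deep point of a skew-symmetric locally acyclic cluster algebra. They proved it in simply-laced finite type and for the top positroid strata of $\mathrm{Gr}(2,n)$ and $\mathrm{Gr}(3,n)$, with applications to mirror symmetry. Rank two and unpunctured surfaces were treated by Beyer and Muller \cite{BM24}, and locally acyclic surfaces and the remaining finite types by Tyler \cite{Tyl26}; see \cite{Qua26} for double Bruhat cells. The closest work to ours is by Neville and Simental \cite{NS26}. They proved the conjecture for trees, but disproved it in general, by finding acyclic quivers with \emph{mysterious points}: deep points without any symmetry.

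In this paper, we find the deep variety of every acyclic cluster algebra, skew-symmetrizable and with arbitrary frozen variables (Theorem \ref{thm: Main}). For a quiver, the answer is as follows. Call a set $S$ of pairwise non-adjacent mutable vertices a \emph{stopping set} if no mutable vertex is joined to $S$ by exactly one arrow. In an acyclic seed,
\[ \X_d=\bigcup_{S\neq\emptyset\text{ a stopping set}}\{x_s=x_s'=0\text{ for all }s\in S\}.\]
The theorem also explains the mysterious points. A point is deep if and only if its lift to the universal cover of the quiver has a nontrivial symmetry, so the conjecture of \cite{CGSS24} becomes true for acyclic algebras after passing to this cover.

Several consequences follow. We compute the least number of variables in a cluster which vanish at a given point (Theorem \ref{thm: Depth}), and we list the mysterious points (Corollary \ref{coro: Myst}). In full rank, the irreducible components of the deep variety are again acyclic cluster varieties (Corollary \ref{coro: Comp}), a phenomenon observed for other families in \cite{CGSS24}. The Weil-Petersson form is nondegenerate on their normal spaces (Corollary \ref{coro: WP}).

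The difficulty in showing that a point is deep is that infinitely many clusters must be excluded. We do this with a single tangent vector, which annihilates every cluster variable that is nonzero at the point. The main outside input is the unfolding theorem of Huang and Li \cite{HL18}.

The last section contains examples, including a smooth cluster variety with no symmetries and exactly two deep points, and an example showing that the criterion fails in a seed which is not acyclic.

\section{Cluster Algebras}

We work over $\C$ with cluster algebras of geometric type. As in \cite{Mul11}, exchange relations are read from the rows of the matrix.

\subsection{Seeds and mutation}

Fix $m\leq n$. The indices $1,\dots,m$ are \textbf{mutable} and the others are \textbf{frozen}. A \textbf{seed} $(C,\ff)$ consists of algebraically independent elements $\ff=(f_1,\dots,f_n)$ of a field, called a \textbf{cluster}, and an integral $m\times n$ matrix $C$. We require positive integers $r_i$ with $r_iC_{ij}=-r_jC_{ji}$ for all mutable $i,j$. Write $[a]_+=\max(a,0)$, and for mutable $i$ set
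\[ M_i^{\pm}:=\prod_j f_j^{[\pm C_{ij}]_+},\qquad y_i:=M_i^+/M_i^-,\qquad P_i:=M_i^++M_i^-,\qquad f_i':=P_i/f_i.\]
The \textbf{mutation} $\mu_k$ at a mutable index $k$ replaces $f_k$ by $f_k'$, negates the $k$th row and column of $C$, and replaces every other entry $C_{ij}$ by
\begin{equation}\label{eqn: Mut}
C_{ij}+[C_{ik}]_+[C_{kj}]_+-[-C_{ik}]_+[-C_{kj}]_+.
\end{equation}
It follows that $\mu_k$ inverts $y_k$, and for $i\neq k$ it replaces $y_i$ by
\begin{equation}\label{eqn: Y}
y_i\,y_k^{[C_{ik}]_+}(1+y_k)^{-C_{ik}}.
\end{equation}

Fix an initial seed $(B,\xx)$. The \textbf{cluster variables} are the members, frozen or not, of the clusters obtained from it by finitely many mutations. The \textbf{cluster algebra} $\A$ is generated by them and by the inverses of the frozen variables. Replacing $B$ by $-B$ changes none of the clusters. By the Laurent phenomenon \cite[Theorem 3.1]{FZ02}, $\A\subset\C[\ff^{\pm1}]$ for every cluster $\ff$.

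Two mutable indices $i,k$ are \textbf{adjacent} if $C_{ik}\neq0$. If $i\neq k$ are not adjacent, then $\mu_k$ changes neither row $i$, nor column $i$, nor $f_i'$. A set of mutable indices is \textbf{independent} if no two of them are adjacent.

\begin{lemma}\label{lemma: Expand}
Let $V$ be an independent set in a seed $(C,\ff)$, and let $L$ be the ring of Laurent polynomials in the $f_j$ with $j\notin V$. Every cluster variable is a finite sum
\[ \sum_{w\in\Z^V}g_wz^w,\qquad\text{where } g_w\in L\text{ and } z^w:=\prod_{v\in V}f_v^{[w_v]_+}(f_v')^{[-w_v]_+}.\]
Consequently, $\A[f_j^{-1}:j\notin V]=L[f_v,f_v':v\in V]/\langle f_vf_v'-P_v\rangle$.
\end{lemma}
\begin{proof}
Each $P_v$ is in $L$. Write the cluster variable as $\sum_w c_w\prod_v f_v^{w_v}$ with $c_w\in L$. Fix $w$, and mutate at all $v$ with $w_v<0$. The Laurent phenomenon in the new cluster shows that $g_w:=c_w\prod_{w_v<0}P_v^{w_v}$ is in $L$. This gives the expansion. The $z^w$ span the quotient ring over $L$ and are $L$-linearly independent in $\C[\ff^{\pm1}]$, which gives the presentation.
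\end{proof}

\subsection{Acyclic cluster algebras}

The matrix $B$ is \textbf{acyclic} if the graph on the mutable indices, with an arrow $i\to j$ whenever $B_{ij}>0$, has no directed cycle. It has \textbf{full rank} if its rank is $m$. We need two results of Berenstein, Fomin and Zelevinsky.

\begin{lemma}\cite[Corollaries 1.9, 1.19 and 1.21]{BFZ05}\label{lemma: BFZ}
Let $B$ be acyclic.
\begin{enumerate}
\item $\A=\C[x_1,\dots,x_m,x_1',\dots,x_m',x_{m+1}^{\pm1},\dots,x_n^{\pm1}]/\langle x_ix_i'-P_i\rangle$.
\item If $B$ has full rank, then for every cluster $\ff$,
\[ \A=\C[\ff^{\pm1}]\cap\bigcap_{k=1}^m\C[\mu_k(\ff)^{\pm1}].\]
\end{enumerate}
\end{lemma}

From now on, the initial matrix $B$ is acyclic unless we say otherwise.

\section{Cluster Varieties}

\subsection{The deep variety}

The \textbf{cluster variety} $\X$ is the set of $\C$-algebra maps $p:\A\to\C$, and we write $f(p)$ for $p(f)$. A tangent vector at $p$ is a derivation $\A\to\C$ at $p$. Each cluster $\ff$ determines an open \textbf{cluster torus} $\mathbb{T}_\ff\cong(\C^*)^n$, consisting of the points where no $f_i$ vanishes. A point in no cluster torus is \textbf{deep}, and the deep points form the \textbf{deep variety} $\X_d$.

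\begin{defn}
The \textbf{depth} of $p$ is the minimum, over all clusters, of the number of variables in the cluster which vanish at $p$. Let $N_p$ be the space of tangent vectors at $p$ which annihilate every cluster variable $f$ with $f(p)\neq0$.
\end{defn}

Thus $p$ is deep when its depth is positive. The members of a cluster are coordinates on its torus, so $N_p=0$ if $p$ is not deep.

In the initial seed, define
\[ V(p):=\{i\mid x_i(p)=0\},\qquad Z(p):=\{i\in V(p)\mid x_i'(p)=0\}.\]
The next lemma is known \cite[\S3.2]{Mul11}, \cite{Mul13}; we include the proof.

\begin{lemma}\label{lemma: Indep}
The set $V(p)$ is independent. If $B$ has full rank, then $\X$ is smooth of dimension $n$.
\end{lemma}
\begin{proof}
Suppose $i,j\in V(p)$ and $B_{ij}>0$. Then $M_j^-$ and $P_j$ vanish at $p$, so $M_j^+$ does too. Hence $B_{jk}>0$ for some $k\in V(p)$. Repeating this produces a directed cycle, which is impossible.

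By Lemma \ref{lemma: Expand}, near $p$ the variety is cut out of a smooth variety of dimension $n+|V(p)|$ by the equations $x_vx_v'=M_v^-(1+y_v)$, for $v\in V(p)$. The $y_v$ are monomials in the $x_j$ with $j\notin V(p)$, and $y_v(p)=-1$. In full rank their exponents are linearly independent, so the equations have independent differentials at $p$.
\end{proof}

\subsection{Stopping sets}

\begin{defn}
An independent set $S$ is a \textbf{stopping set} of $B$ if
\[ \sum_{s\in S}|B_{js}|\neq1\quad\text{for every mutable index }j.\]
For such a set, $\X_S\subset\X$ is the locus where $x_s=x_s'=0$ for all $s\in S$.
\end{defn}

The empty set is a stopping set. A union of stopping sets is a stopping set, provided it is independent. Therefore $Z(p)$ contains a largest stopping set, which we denote by $S(p)$.

\begin{rem}
The name comes from coding theory, where stopping sets are the patterns of erasures on which iterative decoding gets stuck \cite{DPTRU02}. There they are also related to codewords on covering graphs \cite{KS07}. Lemmas \ref{lemma: Peel} and \ref{lemma: Grading} below are analogs of these two facts.
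\end{rem}

\subsection{Dilations}

A \textbf{dilation} is a rescaling $x_j\mapsto t_jx_j$, with $t_j\in\C^*$, which fixes every $y_i$. It rescales each $x_k'$, and by \eqref{eqn: Y} it fixes the $y_i$ of the mutated seed. By induction it rescales every cluster variable, so it acts on $\X$. In particular, if $\delta\in\Z^n$ satisfies $B\delta=0$, then every cluster variable is homogeneous for the grading $\deg x_j=\delta_j$.

Dilations act freely on each cluster torus, so a point fixed by a nontrivial dilation is deep. A deep point which is fixed by no nontrivial dilation is called \textbf{mysterious} \cite{CGSS24}.

\section{Universal Covers}

We now allow a seed to have infinitely many mutable indices, provided each row of its matrix has finitely many nonzero entries. Any finite sequence of mutations then takes place inside a cluster algebra of finite rank. Hence the cluster variables obtained in this way satisfy the Laurent phenomenon, are rescaled by dilations, and have expansions as in Lemma \ref{lemma: Expand}, with each $w$ finitely supported.

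\subsection{The cover of a seed}

Let $T$ be a forest, with a labeling $\ell$ of its vertices by mutable indices, such that each vertex labeled $i$ has exactly $|B_{ij}|$ neighbors labeled $j$. We take one tree for each connected component of the graph of $B$. Such a tree is grown outward from a single vertex, and it is unique up to isomorphism. When $B$ is skew-symmetric, $T$ is the universal cover of the quiver.

The \textbf{universal cover} of $(B,\xx)$ is the following seed $(\wt B,\wt\xx)$. Its mutable indices are the vertices $a\in T$, with variables $\wt x_a$. Its frozen indices and frozen variables are those of $(B,\xx)$, and we put $\ell(j)=j$ for frozen $j$. For $a,b\in T$, the entry $\wt B_{ab}$ is the sign of $B_{\ell(a)\ell(b)}$ if $a$ and $b$ are neighbors, and is $0$ otherwise. For frozen $j$, we set $\wt B_{aj}:=B_{\ell(a)j}$.

Let $\pi:\C[\wt\xx^{\pm1}]\to\C[\xx^{\pm1}]$ send $\wt x_a$ to $x_{\ell(a)}$ and fix the frozen variables. Then $\pi(\wt x_a')=x_{\ell(a)}'$. Let $\wt\A$ be the algebra generated by the $\wt x_a$, the $\wt x_a'$, and the frozen variables and their inverses. By Lemma \ref{lemma: BFZ}, $\pi(\wt\A)=\A$. The \textbf{lift} of $p\in\X$ is the map $\wt p:=p\circ\pi:\wt\A\to\C$. The dilations of the cover act on $\wt\A$.

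\subsection{Lifting cluster variables}

Say that a matrix $\wt C$ of the same shape as $\wt B$ \textbf{covers} $C$ if, for all $a\in T$, all indices $j$ and both signs,
\begin{equation}\label{eqn: Cover}
\sum_{\ell(b)=j}[\pm\wt C_{ab}]_+=[\pm C_{\ell(a)j}]_+.
\end{equation}
For example, $\wt B$ covers $B$. If $\wt C$ covers $C$, then each fiber $\ell^{-1}(k)$ is independent. The mutations at its vertices commute, and their composite $\wt\mu_k$ is well-defined.

\begin{thm}[Huang and Li {\cite[Theorem 2.16]{HL18}}]\label{thm: HL}
Let $B$ be acyclic. For every sequence of mutable indices $k_1,\dots,k_r$, the matrix $\wt\mu_{k_r}\cdots\wt\mu_{k_1}(\wt B)$ is defined, and it covers $\mu_{k_r}\cdots\mu_{k_1}(B)$.
\end{thm}

In the language of \cite{HL18}, where the matrices are transposed, this says that $T$ is an \emph{unfolding} of $B$. We need their theorem only for the mutable columns. The statement for the frozen columns then follows by induction from \eqref{eqn: Mut} and \eqref{eqn: Cover}.

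\begin{lemma}\label{lemma: Lift}
Every cluster variable of $\A$ is $\pi(\wt f)$, for some cluster variable $\wt f$ of the universal cover which is reached by finitely many mutations.
\end{lemma}
\begin{proof}
Let $(\wt C,\wt\ff)$ be obtained from $(\wt B,\wt\xx)$ by a sequence of the $\wt\mu_k$, and let $(C,\ff)$ be the corresponding seed of $\A$. We claim that for each finite set $F\subset T$, some finite sequence of ordinary mutations produces the same rows and variables at $F$. Suppose this holds for $(\wt C,\wt\ff)$, and consider $\wt\mu_k(\wt C,\wt\ff)$. Let $F_1$ be the finite set of vertices labeled $k$ which are in $F$ or adjacent to $F$ in $\wt C$. Apply the claim to the union of $F$, $F_1$ and the vertices adjacent to $F_1$, and then mutate at each vertex of $F_1$. This proves the claim by induction.

In particular, each $\wt f_a$ is a Laurent polynomial in $\wt\xx$. Suppose $\pi(\wt f_a)=f_{\ell(a)}$ for all $a$. By Theorem \ref{thm: HL} and \eqref{eqn: Cover}, $\pi$ takes the exchange binomial at $a$ to the one at $\ell(a)$, so $\pi(\wt f_a')=f_{\ell(a)}'$. The lemma follows by induction.
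\end{proof}

\subsection{Symmetries of the cover}

On a tree, the linear equations which define a grading can be solved one vertex at a time.

\begin{lemma}\label{lemma: Grading}
Let $S$ be a stopping set, and let $a\in\ell^{-1}(S)$. There is a function $\delta$ with values in $\{0,\pm1\}$, supported on $\ell^{-1}(S)$, such that $\delta(a)=1$ and $\wt B\delta=0$.
\end{lemma}
\begin{proof}
Root the tree containing $a$ at $a$, set $\delta(a)=1$, and work outward. Suppose $\delta(b)\neq0$, and let $c$ be a child of $b$. The number of neighbors of $c$ in $\ell^{-1}(S)$ is $\sum_{s\in S}|B_{\ell(c)s}|$. It is not $0$ because of $b$, so it is at least $2$. Choose one child $b'$ of $c$ in $\ell^{-1}(S)$, and set $\delta(b'):=-\wt B_{cb}\wt B_{cb'}\delta(b)$. All remaining values of $\delta$ are $0$.

A vertex $c$ with a child in the support of $\delta$ also has its parent in the support. So every vertex $c$ has either no neighbors in the support, or exactly two, whose contributions to $(\wt B\delta)_c$ cancel.
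\end{proof}

\begin{lemma}\label{lemma: Stab}
A dilation $t$ of the universal cover fixes $\wt p$ if and only if $t_a=1$ whenever $\ell(a)\notin S(p)$.
\end{lemma}
\begin{proof}
Suppose $t$ fixes $\wt p$, and let $S$ be the set of labels $\ell(a)$ with $t_a\neq1$. If $t_a\neq1$, then $\wt x_a$ vanishes at $\wt p$. By Lemma \ref{lemma: Indep}, the variables in the exchange binomial at $a$ do not, so $t$ fixes them. Thus $t$ scales $\wt x_a'$ by $t_a^{-1}$, and $\wt x_a'$ vanishes at $\wt p$ as well. This shows $S\subset Z(p)$.

Suppose $\sum_{s\in S}|B_{js}|=1$, and let $s$ give the nonzero term. Choose $a$ labeled $s$ with $t_a\neq1$, and a neighbor $c$ of $a$ labeled $j$. Then $a$ is the only neighbor of $c$ in $\ell^{-1}(S)$, so $t$ scales $y_c$ by $t_a^{\pm1}\neq1$. This is a contradiction. Hence $S$ is a stopping set, and $S\subset S(p)$.

Conversely, suppose $t$ is supported on $\ell^{-1}(S(p))$. Then $t\wt p$ and $\wt p$ agree on every $\wt x_a$ and on the frozen variables. They therefore agree on $\wt x_a'$ when $\ell(a)\notin V(p)$. If $\ell(a)\in V(p)\smallsetminus S(p)$, then $t$ fixes $\wt x_a'$, and if $\ell(a)\in S(p)$, then $\wt x_a'$ vanishes at both points.
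\end{proof}

\section{The Deep Variety}

\subsection{Removing zeros}

We begin with a way of finding good clusters, which is valid in any cluster algebra. For quivers, the basic step is the known absence of deep points in type $A_2$ \cite{BM24,CGSS24}.

\begin{lemma}\label{lemma: Peel}
Let $(C,\ff)$ be a seed of any cluster algebra, and let $p$ be a point for which $V:=\{i\mid f_i(p)=0\}$ is independent. Let $S$ be the largest stopping set of $C$ contained in $Z:=\{i\in V\mid f_i'(p)=0\}$. There is a sequence of mutations at distinct indices, none in $S$ or adjacent to $S$, after which the variables vanishing at $p$ are exactly the $f_s$ with $s\in S$.
\end{lemma}
\begin{proof}
First mutate at each index in $V\smallsetminus Z$. The vanishing variables are now those indexed by $Z$. The rows and columns indexed by $Z$ are unchanged, and so are the $f_z'$ for $z\in Z$.

If $Z\neq S$, then $Z$ is not a stopping set. So there are a mutable index $j$ and an $s\in Z$ such that $|C_{js}|=1$, and $j$ is adjacent to no other element of $Z$. Since $S$ is a stopping set, $s\notin S$. Replacing $C$ by $-C$ if necessary, assume $C_{js}=1$, and write $C_{sj}=-r$ with $r>0$.

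Work in the local ring at $p$. There $f_j$ and $M_j^-$ are units, and $y_j=uf_s$ for a unit $u$. Hence $f_j'=M_j^-(1+y_j)/f_j$ is a unit. Mutate at $j$. By \eqref{eqn: Y}, this replaces $y_s$ by $y_s(1+uf_s)^r$. The set $Z$ is still independent, so both exchange monomials at $s$ are still units. Mutating next at $s$ therefore produces a unit multiple of
\[ \frac{1+y_s(1+uf_s)^r}{f_s}=\frac{f_s'}{M_s^-}+y_s\,\frac{(1+uf_s)^r-1}{f_s}.\]
Here $y_s$, $f_s'$ and $M_s^-$ refer to the seed before these two mutations. At $p$ we have $f_s'=0$ and $y_s=-1$, so this expression has the nonzero value $-r\,u(p)$.

Neither $j$ nor $s$ is adjacent to $Z\smallsetminus\{s\}$. We are therefore in the same situation as before, with $Z$ replaced by $Z\smallsetminus\{s\}$, and we may repeat until $Z=S$. An index which has been mutated is not adjacent to what remains of $Z$, so it is never used again.
\end{proof}

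\subsection{Invisible tangent vectors}

We return to the acyclic seed $(B,\xx)$. The next lemma is where all clusters are controlled at once.

\begin{lemma}\label{lemma: Main}
Let $p\in\X$, $V=V(p)$ and $S=S(p)$. For any choice of the $2|S|$ numbers $\eta(x_s)$ and $\eta(x_s')$, with $s\in S$, there is a unique tangent vector $\eta$ at $p$ such that
\[ \eta(x_j)=0\ \text{ for } j\notin S,\qquad \eta(x_v')=0\ \text{ for } v\in V\smallsetminus S.\]
Every such $\eta$ is in $N_p$.
\end{lemma}
\begin{proof}
Use the presentation in Lemma \ref{lemma: Expand} for the independent set $V$. Applying $\eta$ to $x_vx_v'-P_v$ gives $x_v'(p)\eta(x_v)$. The first factor is zero if $v\in S$, and the second is zero otherwise. So $\eta$ exists and is unique.

Let $f$ be a cluster variable with $f(p)\neq0$, and write $f=\pi(\wt f)$ as in Lemma \ref{lemma: Lift}. The set $\ell^{-1}(V)$ is independent, so we may expand
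\[ \wt f=\sum_w g_wz^w \]
with respect to it. Let $\overline w$ denote the restriction of $w$ to $\ell^{-1}(S)$, and let $|\overline w|$ be the sum of the absolute values of its entries. Then $\pi(g_wz^w)$ is a product of $|\overline w|$ factors of the form $x_s$ or $x_s'$, with $s\in S$, and of one further factor which is regular at $p$ and annihilated by $\eta$. Hence only the terms with $|\overline w|=0$ contribute to $f(p)$, and only those with $|\overline w|=1$ contribute to $\eta(f)$.

Suppose a term with $|\overline w|=1$ occurs, and let $a$ be the vertex with $\overline w_a=\pm1$. Grade by the function $\delta$ which Lemma \ref{lemma: Grading} attaches to $a$. For $v\in\ell^{-1}(V)$, the variables $\wt x_v$ and $\wt x_v'$ have degrees $\delta(v)$ and $-\delta(v)$, and every $g_w$ has degree $0$. So the term $g_wz^w$ has degree $\sum_b\delta(b)\overline w_b$, which for our term is $\pm1$. On the other hand, $f(p)\neq0$, so there is a nonzero term with $\overline w=0$, and it has degree $0$. This is impossible, because $\wt f$ is homogeneous. Therefore $\eta(f)=0$.
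\end{proof}

\subsection{The description of $\X_d$}

\begin{thm}\label{thm: Main}
Let $(B,\xx)$ be an acyclic seed, and let $p\in\X$. The following are equivalent.
\begin{enumerate}
\item The point $p$ is deep.
\item The point $p$ is in none of the tori reached from $\xx$ by mutating each index at most once.
\item There is a nonempty stopping set $S$ with $x_s(p)=x_s'(p)=0$ for all $s\in S$.
\item Some nonzero tangent vector at $p$ annihilates every cluster variable which does not vanish at $p$.
\item The lift $\wt p$ is fixed by a nontrivial dilation of the universal cover.
\end{enumerate}
In particular, $\X_d$ is the union of the $\X_S$ over the nonempty stopping sets $S$.
\end{thm}
\begin{proof}
Condition (3) says that $S(p)\neq\emptyset$. Clearly (1) implies (2). By Lemmas \ref{lemma: Indep} and \ref{lemma: Peel}, (2) implies (3). By Lemma \ref{lemma: Main}, (3) implies (4). Since $N_p=0$ on every cluster torus, (4) implies (1).

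By Lemma \ref{lemma: Stab}, (5) implies (3). If (3) holds, take $\delta$ from Lemma \ref{lemma: Grading} for the set $S(p)$. Then $t_a:=2^{\delta(a)}$ is a nontrivial dilation, and it fixes $\wt p$ by Lemma \ref{lemma: Stab}.
\end{proof}

\begin{rem}
The proof is effective. Given the values $x_i(p)$ and $x_i'(p)$, Lemma \ref{lemma: Peel} either reaches a torus containing $p$ in at most $m$ mutations, or halts at a nonempty stopping set, which certifies that no such torus exists.
\end{rem}

Call a set $S$ \textbf{unimodular} if the vectors $(B_{js})_{s\in S}$, for $1\leq j\leq m$, generate $\Z^S$.

\begin{coro}\label{coro: Myst}
A point $p$ is mysterious if and only if $S(p)$ is nonempty and unimodular.
\end{coro}
\begin{proof}
If $t$ is a dilation of $(B,\xx)$, then $t\circ\ell$ is a dilation of the cover, and it fixes $\wt p$ if and only if $t$ fixes $p$. By Lemma \ref{lemma: Stab}, the stabilizer of $p$ is the group of all $t\in(\C^*)^{S(p)}$ with $\prod_s t_s^{B_{js}}=1$ for all $j$. This group is trivial exactly when $S(p)$ is unimodular.
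\end{proof}

\subsection{Depth}

The size of $S(p)$ has an intrinsic meaning.

\begin{thm}\label{thm: Depth}
For every point $p$ of an acyclic cluster variety,
\[ \depth(p)=|S(p)|=\tfrac12\dim N_p.\]
The space $N_p$ consists of the vectors in Lemma \ref{lemma: Main}.
\end{thm}
\begin{proof}
Let $S=S(p)$. Lemma \ref{lemma: Peel} gives a seed whose vanishing variables are the $x_s$, $s\in S$, with mutations $x_s'$. Hence $\depth(p)\leq|S|$. By Lemma \ref{lemma: Expand} in that seed, a vector in $N_p$ is determined by its values on the $x_s$ and $x_s'$. Together with Lemma \ref{lemma: Main}, this identifies $N_p$.

It remains to show that $\depth(p)\geq|S|$. Append an $m\times m$ identity matrix to $B$ as new frozen columns. Setting the new frozen variables to $1$ recovers the seeds of $\A$. So $p$ determines a point of the larger cluster variety, with the same depth and the same $S(p)$. We may therefore assume that $B$ has full rank, so that $\X$ is smooth of dimension $n$.

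Let $(C,\ff)$ be any seed. Let $K$ be the set of indices with $f_k(p)=0$, and let $J$ be its complement in $\{1,\dots,n\}$. Then
\begin{equation}\label{eqn: Loc}
\A[f_j^{-1}:j\in J]=\C[\ff^{\pm1}]\cap\bigcap_{k\in K}\C[\mu_k(\ff)^{\pm1}].
\end{equation}
Indeed, after multiplying an element of the right side by a large power of $\prod_{j\in J}f_j$, it becomes a polynomial in these $f_j$. It is then Laurent in every $\mu_j(\ff)$ as well, so it lies in $\A$ by Lemma \ref{lemma: BFZ}. The other inclusion is clear.

Let $G\subset(\C^*)^n$ be the group of rescalings of $\ff$ which fix $y_k$ for all $k\in K$. It preserves the right side of \eqref{eqn: Loc}, so it acts on a neighborhood of $p$. It has dimension at least $n-|K|$, so its image in $(\C^*)^J$ has dimension at least $n-2|K|$. Evaluating on vectors tangent to the orbit of $p$ shows that the differentials $df_j$ at $p$, for $j\in J$, span a space of dimension at least $n-2|K|$. They all vanish on $N_p$, so they span a space of dimension at most $n-2|S|$. Thus $|K|\geq|S|$.
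\end{proof}

\subsection{The geometry of $\X_d$}

\begin{coro}\label{coro: Comp}
Let $B$ be acyclic of full rank, and let $S$ be a stopping set. Let $K$ be the set of mutable indices which are neither in $S$ nor adjacent to it.
\begin{enumerate}
\item The locus $\X_S$ is nonempty and smooth of codimension $2|S|$. Each of its connected components is isomorphic to an acyclic cluster variety, whose exchange matrix has mutable part $(B_{kl})_{k,l\in K}$.
\item The irreducible components of $\X_d$ are the connected components of the $\X_S$, for the minimal nonempty stopping sets $S$.
\item The cluster tori cover $\X$ if and only if $B$ has no nonempty stopping set. There are no mysterious points if and only if no nonempty stopping set is unimodular.
\end{enumerate}
\end{coro}
\begin{proof}
Let $I$ be the complement of $S\cup K$ in $\{1,\dots,n\}$. By Lemma \ref{lemma: Indep}, the $x_i$ with $i\in I$ do not vanish on $\X_S$. Inverting them in Lemma \ref{lemma: BFZ} eliminates the $x_i'$ for mutable $i\in I$. Thus $\X_S$ is the subvariety of $(\C^*)^I\times\C^{2|K|}$ given by
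\[ y_s=-1\quad(s\in S),\qquad x_kx_k'=P_k\quad(k\in K).\]
By full rank, the first equations define a nonempty disjoint union of cosets of a subtorus $H\subset(\C^*)^I$ of codimension $|S|$. Fix one coset. The rows of $B$ indexed by $K$ are independent modulo those indexed by $S$. So the product of this coset with $(\C^*)^K$ contains a point where $y_k=1$ for all $k\in K$. Rescale the coordinates by this point, and rescale each $x_k'$ by a unit. The remaining equations become
\[ x_kx_k'=h_k^+\prod_{l\in K}x_l^{[B_{kl}]_+}+h_k^-\prod_{l\in K}x_l^{[-B_{kl}]_+},\]
where $h_k^\pm$ are coprime monomials in a basis of characters of $H$. By Lemma \ref{lemma: BFZ}, they define an acyclic cluster variety of full rank, with coordinates on $H$ as its frozen variables. It is irreducible and smooth, of dimension $|K|+|I|-|S|=n-2|S|$. This proves (1).

A general point $p$ of this component has $V(p)=S(p)=S$. So the component lies in $\X_{S'}$ only when $S'\subset S$. Now (2) and (3) follow from Theorem \ref{thm: Main} and Corollary \ref{coro: Myst}.
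\end{proof}

We normalize the Weil-Petersson form \cite{GSV05} as
\[ \omega:=\sum_{i=1}^m\sum_{j=i+1}^n r_iB_{ij}\,\dlog x_i\wedge\dlog x_j.\]
The local computation by which \cite{Mul11} extends $\omega$ to the deep points also gives $N_p$ a symplectic meaning.

\begin{coro}\label{coro: WP}
Let $B$ be acyclic of full rank, and let $p\in\X$. Then $\omega$ is nondegenerate on $N_p$, and the $\omega$-orthogonal complement of $N_p$ is the tangent space of $\X_{S(p)}$.
\end{coro}
\begin{proof}
Since $V(p)$ is independent and $y_v=x_vx_v'/M_v^--1$,
\[ \omega=\omega_0+\sum_{v\in V(p)}r_v\dlog x_v\wedge\dlog y_v=\omega_0+\sum_{v\in V(p)}\frac{r_v}{y_v}\,dx_v\wedge d\!\left(\frac{x_v'}{M_v^-}\right),\]
where $\omega_0$ involves only the $x_j$ with $j\notin V(p)$. By Theorem \ref{thm: Depth}, for $\eta\in N_p$ we get
\[ \omega(\eta,-)=\sum_{s\in S(p)}\frac{r_s}{M_s^-(p)}\bigl(\eta(x_s')\,dx_s-\eta(x_s)\,dx_s'\bigr).\]
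So $\omega$ is nondegenerate on $N_p$, and the orthogonal complement is cut out by the $dx_s$ and $dx_s'$. It contains the tangent space of $\X_{S(p)}$, and the dimensions agree by Corollary \ref{coro: Comp}.
\end{proof}

\section{Examples}

The first three examples compare Theorem \ref{thm: Main} with known cases. The fourth has isolated mysterious points, and the last shows that the seed must be acyclic.

\subsection{Rank two}

Let
\[ B=\begin{bmatrix}0&b\\-c&0\end{bmatrix},\qquad b,c\geq1.\]
The set $\{1\}$ is a stopping set when $c\geq2$, and then $\X_{\{1\}}$ consists of the $b$ points with $x_2^b=-1$. Likewise, $\{2\}$ is a stopping set when $b\geq2$, and it contributes $c$ points; compare \cite{BM24}. For $b=c=2$, these are the four deep points found in \cite{Mul11}.

\subsection{Trees}

Suppose the quiver is a forest without multiple edges. Then it is its own universal cover. The equivalence of (1) and (5) in Theorem \ref{thm: Main} says that there are no mysterious points, which is the theorem of \cite{NS26}. A path on $m$ vertices has no nonempty stopping set if $m$ is even. If $m$ is odd, it has exactly one, consisting of the odd vertices.

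\subsection{A key}

Let
\[ B=\begin{bmatrix}0&2&3\\-2&0&0\\-3&0&0\end{bmatrix}.\]
The nonempty stopping sets are $\{1\}$, $\{2\}$, $\{3\}$ and $\{2,3\}$. Only $\{1\}$ is unimodular. So the mysterious points form the curve
\[ x_1=x_1'=0,\qquad x_2^2x_3^3=-1;\]
compare the examples in \cite{NS26}. A dilation fixing such a point would need $t_1^2=t_1^3=1$. On the cover, these two conditions become the nontrivially solvable equations $t_at_b=1$ and $t_at_ct_d=1$ among different lifts of the vertex $1$.

\subsection{The $2\times3$ grid}

Let
\[ B=\begin{bmatrix}0&E\\-E&0\end{bmatrix},\qquad E=\begin{bmatrix}1&1&1\\1&1&0\\1&0&1\end{bmatrix}.\]
The quiver consists of two squares sharing an edge, and every vertex is a source or a sink. Since $\det B=1$, the cluster variety is smooth and has no nontrivial dilations.

A stopping set containing $2$ must contain $1$, because of the vertex $5$. One containing $3$ must contain $1$, because of the vertex $6$. One containing $1$ must contain $2$ and $3$, because of the same two vertices. By symmetry, the only nonempty stopping sets are $\{1,2,3\}$ and $\{4,5,6\}$. On $\X_{\{1,2,3\}}$ we have
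\[ x_4x_5x_6=x_4x_5=x_4x_6=-1,\]
so this locus is the single point with $(x_4,x_5,x_6)=(-1,1,1)$. The other locus is similar. Thus the cluster tori cover all of this six-dimensional variety except for two points. Both are mysterious, and at each of them at least three variables of every cluster vanish.

\subsection{A seed which is not acyclic}

Consider the matrices
\[ B=\begin{bmatrix}0&1&0\\-1&0&2\\0&-2&0\end{bmatrix},\qquad C=\mu_3\mu_2(B)=\begin{bmatrix}0&3&-2\\-3&0&2\\2&-2&0\end{bmatrix}.\]
The set $\{1\}$ is a stopping set of $C$. By Lemma \ref{lemma: Expand}, there is a point $p$ with $f_1=f_1'=0$ and $f_2^3=-f_3^2\neq0$ in this seed. The variable $f_3'=(f_1^2+f_2^2)/f_3$ is nonzero at $p$. After mutating at $3$, only $f_1$ vanishes, and the vertices $1$ and $2$ are joined by a single arrow. By Lemma \ref{lemma: Peel}, $p$ is not deep.

So condition (3) of Theorem \ref{thm: Main} must be tested in an acyclic seed. Condition (4), on the other hand, makes sense for any cluster algebra and always implies that $p$ is deep. We do not know whether it characterizes the deep points of every locally acyclic cluster algebra.

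\end{document}
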